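\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
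\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cq}{c_1^{\mathrm{qBC}}}

\begin{document}

\title{HKT-Einstein metrics and solitons on toric hypercomplex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider toric hypercomplex manifolds and, more generally, toric bundles over Joyce hypercomplex manifolds. We prove that such a manifold carries an HKT soliton whenever its first quaternionic Bott--Chern class is positive. It then carries an invariant HKT-Einstein metric, or a Gauduchon one, if and only if the vectors defining it add up to zero. The invariant solutions are explicit and unique up to automorphisms. As a consequence, every simple polytope gives a compact HKT-Einstein manifold, and simply connected HKT-Einstein manifolds can have arbitrary torsion in homology. We extend the obstruction to all compact hypercomplex manifolds with an Euler vector field. Finally, we solve the quaternionic Monge--Amp\`ere equation with invariant data on toric hypercomplex manifolds.
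\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Hyperk\"ahler metrics with torsion, or HKT metrics, take in hypercomplex geometry the place of K\"ahler metrics. The counterpart of the K\"ahler-Einstein equation was proposed by Fusi and Gentili~\cite{FG}. On a compact manifold the Einstein constant cannot be negative. In this paper it is always positive, and normalized to be $1$. A solution can then exist only if the first quaternionic Bott--Chern class $\cq$ is positive, and the basic problem is to decide which manifolds with $\cq>0$ are HKT-Einstein.

Bedulli and Marcocci~\cite{BM} settled the homogeneous case: a Joyce hypercomplex manifold has exactly one invariant HKT-Einstein metric (existence on Lie groups is due to~\cite{FG}). Further examples live on locally conformally hyperk\"ahler manifolds~\cite{GV}, on circle bundles over $3$-Sasakian manifolds, and on twists of products~\cite{Mar}. On the Hopf surface, Brienza and Streets~\cite{BS} found a divergent sequence of HKT-Einstein metrics, and Gentili and Vezzoni~\cite{GV} found non-trivial solitons. As far as we know, no criterion was available that separates solvable from unsolvable cases within a class of manifolds with $\cq>0$.

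In K\"ahler geometry, such criteria were obtained for toric manifolds by Wang and Zhu~\cite{WZ}, and for toric bundles over flag manifolds by Podest\`a and Spiro~\cite{PS}. Our main goal is to prove the hypercomplex version of these theorems.\\

Let $\Sigma$ be a complete simplicial fan in $\RR^d$, not necessarily rational, and let $v_1,\dots,v_N$ be generators of its rays. We identify a cone with the set of indices of its rays, and put
\[
U=\big\{q\in\HH^N : \{i: q_i=0\}\in\Sigma\big\},\qquad
\fa=\Big\{\tau\in\RR^N:\sum\tau_iv_i=0\Big\}.
\]
The group $\RR^N$ acts on $U$ by the \emph{dilations} $q_i\mapsto e^{\tau_i/2}q_i$. For a lattice $\Gamma\subset\fa$, the quotient $F=U/\Gamma$ is compact, and we call it a \emph{toric hypercomplex manifold}. When $N=d+1$ it is a Hopf manifold.

Now let $B=G/L$ be a Joyce hypercomplex manifold with $m$ layers, or a point (then $m=0$), and let $r=N+m$. A \emph{toric bundle} is the manifold $M=B\times F$ with a twisted hypercomplex structure, described in Section~\ref{S:Toric}. The twist determines further vectors $v_{N+1},\dots,v_r\in\RR^d$, which can be arbitrary. The compact group $\cG=G\times\Sp(1)^N\times\fa/\Gamma$ acts on $M$ with cohomogeneity $d$, and ``invariant'' will refer to this group. Set $n_i=1$ for $i\le N$, let $n_{N+j}$ be the quaternionic dimension of the $j$th layer, and define
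\[
\ell_i(y)=n_i+\langle v_i,y\rangle,\qquad y\in\RR^d,\quad i=1,\dots,r.
\]
For a maximal cone $\sigma$, let $y_\sigma$ be the common zero of the $\ell_i$ with $i\in\sigma$. Consider the condition
\begin{equation}\label{E:P}
\ell_j(y_\sigma)>0\quad\text{for every maximal cone $\sigma$ and every } j\in\{1,\dots,r\}\setminus\sigma. \tag{P}
\end{equation}
It says that $\Sigma$ is the normal fan of the polytope $\{\ell_1,\dots,\ell_N\ge0\}$, and that the remaining $\ell_j$ are positive on this polytope. Solitons are defined in Definition~\ref{D:soliton}.

\begin{theorem}\label{T:main}
Let $M$ be a toric bundle.
\begin{enumerate}
\item We have $\cq(M)>0$ if and only if \eqref{E:P} holds. In this case $M$ carries an invariant HKT soliton whose vector field generates dilations. Its metric is unique up to dilations, and it is given explicitly by \eqref{E:metric} and \eqref{E:explicit}.
\item The following are equivalent:
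\begin{enumerate}
\item $M$ admits an invariant HKT-Einstein metric;
\item $M$ admits a Gauduchon HKT-Einstein metric;
\item \eqref{E:P} holds and $v_1+\dots+v_r=0$.
\end{enumerate}
When they hold, the invariant HKT-Einstein metric is the metric in \textup{(1)}.
\end{enumerate}
\end{theorem}

No symmetry is assumed in (b). For $d=0$ we have $M=B$, and the statement is that of~\cite[Theorem 1.2]{BM}, which we use. There are two differences from the K\"ahler case. The solution is explicit for every polytope: it is Guillemin's potential~\cite{Gui}, which rarely solves the K\"ahler-Einstein equation. Moreover, the criterion involves the point where $\prod\ell_i^{n_i}$ is maximal, and not a barycentre. Since we are free to put the origin at that point, we obtain the following; compare Legendre's theorem on labelled polytopes~\cite{Leg}.

\begin{corollary}\label{C:polytope}
Let $P$ be a simple $d$-dimensional polytope with $N$ facets, and let $Z_P\subset\HH^N$ be its quaternionic moment-angle manifold. Then $\mathrm T^{N-d}\times Z_P$ has a hypercomplex structure with an HKT-Einstein metric. Furthermore, the reduced integral homology of any finite simplicial complex is, up to a shift of degrees, a direct summand of the homology of a compact simply connected HKT-Einstein manifold.
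\end{corollary}

The obstruction $\sum v_i$ has an extension beyond the toric setting. An \emph{Euler vector field} is a vector field $E$ with $\nabla E=\frac12\id$, where $\nabla$ is the Obata connection. Such fields exist, for example, on Hopf manifolds, on twisted Swann bundles~\cite{PPS} and on Joyce's group manifolds~\cite{Sol,BFGV}. The fields $IE,JE,KE$ generate an action of $\SU(2)$ which rotates the complex structures.

\begin{theorem}\label{T:Euler}
Let $M$ be a compact hypercomplex manifold with an Euler vector field $E$.
\begin{enumerate}
\item If an $\SU(2)$-invariant HKT soliton has vector field $X$, with $[X,E]=0$, then $X-E$ is Killing.
\item An HKT-Einstein metric on $M$ is Gauduchon if and only if it is $\SU(2)$-invariant. In this case $E$ is Killing, and $-2E$ is dual to the Lee form.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:Hopf}
Let $A\in\GL(n,\HH)$ be a contraction, $n\ge2$. The Hopf manifold $(\HH^n\setminus\{0\})/\langle A\rangle$ admits a Gauduchon HKT-Einstein metric if and only if $A$ is conjugate to an element of $\RR_{>0}\cdot\Sp(n)$. It has $\cq>0$, and admits an HKT soliton, whenever $A$ is diagonalizable.
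\end{corollary}

We do not know whether the obstructed manifolds can carry HKT-Einstein metrics which are not Gauduchon. The examples of~\cite{BS,GV} show that invariance cannot be dropped from the uniqueness statements.\\

Our last result concerns the quaternionic Calabi problem of Alesker and Verbitsky~\cite{AV}. Smooth solutions are known to exist on hyperk\"ahler manifolds~\cite{Ale,DS} and on locally conformally hyperk\"ahler manifolds~\cite{GV}. On locally flat HKT manifolds, such as $F$, continuous solutions were obtained in~\cite{GTV}. The operator $\cH$ below is defined in Section~\ref{SS:HKT}; the tensor $\cH d\varphi$ is the quaternionic Hessian of $\varphi$.

\begin{theorem}\label{T:Calabi}
Let $F$ be a toric hypercomplex manifold with an HKT metric $g_0=\cH\alpha_0$, where $\alpha_0$ is a closed $\Sp(1)^N$-invariant $1$-form. For every smooth $\Sp(1)^N$-invariant function $f$, there are a unique constant $c_0$ and a smooth function $\varphi$, unique up to constants, such that $g=g_0+\cH d\varphi$ is positive and $\vol_g=e^{2(f+c_0)}\vol_{g_0}$.
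\end{theorem}

Section~\ref{S:Prelim} fixes the notation and contains two lemmas on twists and on Joyce manifolds. In Section~\ref{S:Toric} we reduce the soliton equation on a toric bundle to an equation on $\RR^d$. We solve it in Section~\ref{S:Einstein}, proving Theorem~\ref{T:main} and Corollary~\ref{C:polytope}. Theorem~\ref{T:Euler} and Corollary~\ref{C:Hopf} are proved in Section~\ref{S:Euler}, and Theorem~\ref{T:Calabi} in Section~\ref{S:Calabi}.

\section{Preliminaries}\label{S:Prelim}

\subsection{HKT structures}\label{SS:HKT}
Let $(M,I,J,K)$ be a connected hypercomplex manifold of dimension $4n$, with Obata connection $\nabla$, and write $(I_0,I_1,I_2,I_3)=(\id,I,J,K)$. Maps and vector fields which preserve $I,J,K$ are called \emph{triholomorphic}. A $2$-form is \emph{of instanton type} if it has type $(1,1)$ for $I$, $J$ and $K$. To real $1$-forms we associate the hyperhermitian symmetric tensors
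\[
\cH\beta(Y,Y)=\frac12\sum_{a=0}^3(\nabla_{I_aY}\beta)(I_aY),\qquad
\beta_1\odot\beta_2(Y,Y)=\frac12\sum_{a=0}^3\beta_1(I_aY)\beta_2(I_aY).
\]
Clearly $\cH(f\beta)=f\cH\beta+df\odot\beta$. Put $\beta^c=-\beta\circ I$. Since $\nabla$ has no torsion,
\begin{equation}\label{E:H}
2\cH\beta(Y,Y)=d\beta^c(Y,IY)+d\beta^c(JY,KY).
\end{equation}
Thus $\cH$ commutes with pull-back by triholomorphic maps. A summand of $d\beta^c$ of instanton type does not contribute to \eqref{E:H}. On $\HH$, where $I,J,K$ act by left multiplication, $\cH df$ is $\frac12\Delta_0f$ times the Euclidean metric, $\Delta_0$ being the Euclidean Laplacian. In particular
\begin{equation}\label{E:logq}
\cH dx=dx\odot dx\qquad\text{for } x=\log|q|^2 .
\end{equation}

Given a volume form $\mu$, we define a $1$-form $\alpha_\mu$ and a tensor $\Ric(\mu)$ by
\[
\nabla\mu=-2\alpha_\mu\otimes\mu,\qquad \Ric(\mu)=\cH\alpha_\mu .
\]
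Then $\alpha_{e^{-2f}\mu}=\alpha_\mu+df$. If $\Psi$ is the q-positive $(2n,0)$-form with $\Psi\wedge\bar\Psi=\mu$, then $\alpha_\mu$ is the only real form with $d\Psi=-\alpha_\mu\wedge\Psi$. We use the following standard facts, for which we refer to~\cite[Section 2]{FG}.
\begin{itemize}
\item The form $d\alpha_\mu$, a multiple of the trace of the curvature of $\nabla$, is of instanton type.
\item If $g$ is hyperhermitian, then $\Ric(\vol_g)(I\cdot,\cdot)$ is the $J$-anti-invariant part of the Chern--Ricci form of $(I,g)$. So an HKT metric is HKT-Einstein when $\Ric(\vol_g)=g$.
\item The condition $\cq>0$ means that $\Ric(\mu)>0$ for some $\mu$. In this case $\Ric(\mu)$ is an HKT metric.
\item The Lee form of an HKT metric is $\theta=-\alpha_{\vol_g}$.
\end{itemize}
By \eqref{E:H} and the usual formula for the trace of $d\beta^c$ on a Hermitian manifold,
\begin{equation}\label{E:trace}
\tfrac12\tr_g\cH\beta=-d^*\beta-g(\theta,\beta).
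\end{equation}
For an HKT-Einstein metric this gives $d^*\theta+|\theta|^2=2n$. Hence such a metric is Gauduchon, that is $d^*\theta=0$, if and only if $|\theta|^2=2n$. In that case, since the forms $\theta\circ I_a$ are orthogonal, $\mu=\vol_g$ satisfies
\begin{equation}\label{E:Gauduchon}
\Ric(\mu)\ge\tfrac1n\,\alpha_\mu\odot\alpha_\mu .
\end{equation}

For a vector field $X$, define $h_X$ by $\cL_X\mu=-2h_X\mu$. Then $h_X=\alpha_\mu(X)-\frac12\tr\nabla X$, and $\int h_X\mu=0$ if $M$ is compact. If $X$ is triholomorphic, it preserves $\nabla$, and so
\begin{equation}\label{E:Lie}
\cL_X\alpha_\mu=dh_X,\qquad \cL_X\Ric(\mu)=\cH dh_X .
\end{equation}

\begin{definition}\label{D:soliton}
An \emph{HKT soliton} on a compact hypercomplex manifold is a metric of the form $g=\Ric(\mu)$, together with a triholomorphic vector field $X$, such that $\Ric(\vol_g)=g-\cL_Xg$.
\end{definition}

This is the soliton equation of~\cite{GV}, for metrics in the class $\cq$. By the maximum principle, $\cH df=0$ only for constant $f$. So $g$ determines $\mu$ up to scale, and by \eqref{E:Lie} the soliton equation is equivalent to
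\begin{equation}\label{E:soliton}
\vol_g=Ce^{2h_X}\mu .
\end{equation}
Here and below, $C$ is a positive constant which may change from line to line. HKT-Einstein metrics are the solitons with $X=0$.

\subsection{Twists}\label{SS:twist}
The next lemma is a local form of the twist construction of Joyce and Swann~\cite{Joy,Swa}. Twists of HKT-Einstein metrics were studied in~\cite{Mar}.

\begin{lemma}\label{L:twist}
Let $X_1,\dots,X_l$ be commuting triholomorphic vector fields, independent on a dense open set. Let $a_1,\dots,a_l$ be $1$-forms such that $a_i(X_j)=0$, $\iota_{X_j}da_i=0$, and $da_i$ is of instanton type. Put $\Phi=\id+\sum a_i\otimes X_i$, and write $t'=t(\Phi\cdot,\dots,\Phi\cdot)$ for a covariant tensor $t$. Then the $\Phi^{-1}I_a\Phi$ form a hypercomplex structure. If a $1$-form $\beta$ and a volume form $\mu$ are preserved by all $X_i$, then, for the new structure, $\cH$ sends $\beta'$ to $(\cH\beta)'$, and the $1$-form associated to $\mu'=\mu$ is $(\alpha_\mu)'$.
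\end{lemma}

\begin{proof}
Since $(\Phi-\id)^2=0$, we have $\det\Phi=1$. By continuity we may work where the $X_i$ are independent. Every form $\omega$ preserved by the $X_i$ satisfies
\[
d(\omega')=\Big(d\omega+\sum da_i\wedge\iota_{X_i}\omega\Big)'.
\]
For functions and $1$-forms this follows from Cartan's formula, and the general case follows from the Leibniz rule. Applied to $(1,0)$-forms, the identity gives integrability, because $da_i$ has type $(1,1)$. Applied to $\beta^c$, it gives the claim on $\cH$, by \eqref{E:H}. Finally $da_i\wedge\Psi=0$ for reasons of type. Contracting with $X_i$ gives $da_i\wedge\iota_{X_i}\Psi=0$, so $d(\Psi')=(d\Psi)'$.
\end{proof}

\subsection{Joyce hypercomplex manifolds}\label{SS:Joyce}
We follow~\cite[Section 2.3]{BM}. Let $B=G/L$ be a Joyce hypercomplex manifold, with $G$ and $L$ compact and connected. Its tangent space at the base point is the sum of the layers
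\[
\fm_j=\RR X_1^j\oplus\fd_j\oplus\ff_j,\qquad j=1,\dots,m.
\]
The $\fd_j=\langle X^j_2,X^j_3,X^j_4\rangle$ are commuting copies of $\mathfrak{su}(2)$, with $[X^j_2,X^j_3]=2X^j_4$ and cyclically. The $X_1^j$ commute with each other, with every $\fd_k$, and with the Lie algebra of $L$. All these elements preserve each $\ff_k$. The structures $I,J,K$ send $X_1^j$ to $X_2^j,X_3^j,X_4^j$, and act on $\ff_j$ as $\ad X_2^j,\ad X_3^j,\ad X_4^j$.

Let $\nu_j=\dim_\HH\fm_j$, and let $\mu_B$ be a $G$-invariant volume form. Let $\vartheta_j$ be the $G$-invariant $1$-form with $\vartheta_j(X_1^j)=-2$ which vanishes on all the other summands.

\begin{lemma}\label{L:Joyce}
The forms $d\vartheta_j$ are of instanton type, and $\cH\vartheta_j=\vartheta_j\odot\vartheta_j+\gamma_j$, where $\gamma_j$ is positive definite on $\ff_j$ and has the other summands in its kernel. Moreover $\alpha_{\mu_B}=\sum\nu_j\vartheta_j$.
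\end{lemma}

\begin{proof}
Take the $\Ad(G)$-invariant scalar product extending minus the Killing form which is used to define $\fm$. The differential of an invariant form $\langle Z,\cdot\rangle$ is $-\langle[Z,\cdot],\cdot\rangle$. We have $\vartheta_j=\langle Z,\cdot\rangle$ with $Z$ in the span of the $X_1^k$, and $\vartheta_j^c=\langle Z,\cdot\rangle$ with $Z=-2X_2^j/|X_2^j|^2$. In both cases the differential does not pair different summands.

If $Z$ commutes with $\fd_k$, then $\ad Z$ vanishes on $\RR X_1^k\oplus\fd_k$ and commutes with $I,J,K$ on $\ff_k$, so the differential is of instanton type on $\fm_k$. This proves the first claim, and shows that $\cH\vartheta_j$ vanishes on $\fm_k$ for $k\ne j$. On $\fm_j$, formula \eqref{E:H} gives
\[
\cH\vartheta_j(X_1^j,X_1^j)=2,\qquad \cH\vartheta_j(Y,Y)=2|Y|^2/|X_2^j|^2\quad\text{for } Y\in\ff_j,
\]
which is the second claim.

Comparing with~\cite[Theorem 1.2 and Remark 4.2]{BM}, we see that $g_B=\sum\nu_j\cH\vartheta_j$ is the invariant HKT-Einstein metric. So $\alpha=\alpha_{\mu_B}$ satisfies $\cH\alpha=g_B$. For any invariant form, \eqref{E:H} gives $\cH\alpha(X_1^j,X_1^j)=-\alpha(X_1^j)$, hence $\alpha(X_1^j)=-2\nu_j$. The $X_1^j$ are $g_B$-orthogonal, of square length $2\nu_j$, so these components contribute $2\sum\nu_j$ to $|\alpha|^2$. But a homogeneous metric is Gauduchon, so $|\alpha|^2=2\sum\nu_j$. Therefore the other components of $\alpha$ vanish.
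\end{proof}

\section{Invariant HKT metrics on toric bundles}\label{S:Toric}

We keep the notation of the Introduction. The group $\fa$ acts on $U$ freely and properly, with compact quotient. This is proved in~\cite{PU} for the analogous subset of $\mathbb C^N$, and the assertion only concerns the action on the moduli $|q_i|$. Hence $F=U/\Gamma$ is a compact hypercomplex manifold, on which $\Sp(1)^N$ acts by right multiplication. We write $\rho_i=|q_i|^2=e^{x_i}$, and $X_i=\partial/\partial x_i$ for the generators of the dilations. The Lebesgue volume form of $\HH^N$ is denoted by $\vol_0$.

\begin{definition}
Let $(a_{ij})$ be a real $N\times m$ matrix. The associated \emph{toric bundle} is $M=B\times F$, with the hypercomplex structure obtained from the product one by Lemma~\ref{L:twist}, for the fields $X_1,\dots,X_N$ and the forms $a_i=\sum_ja_{ij}\vartheta_j$. We set $v_{N+j}=-\sum_ia_{ij}v_i$.
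\end{definition}

The fibres of $M\to B$ are hypercomplex submanifolds isomorphic to $F$. Both $\cG$ and the dilations act triholomorphically, and $n=\sum_{i\le r}n_i$. On the dense open set $M^\circ$ where all $q_i\ne0$, define
\[
\xi=\sum_{i\le N}x_iv_i,\qquad \eta_i=dx_i+a_i\ \ (i\le N),\qquad \eta_{N+j}=\vartheta_j,\qquad
\mu^\circ=e^{-2\sum x_i}\mu_B\wedge\vol_0 .
\]
The fibres of $\xi\colon M^\circ\to\RR^d$ are the $\cG$-orbits, and $d\xi=\sum_{i\le r}v_i\eta_i$. By \eqref{E:logq} and Lemmas~\ref{L:twist} and~\ref{L:Joyce},
\[
\cH\eta_i=\eta_i\odot\eta_i\ \ (i\le N),\qquad
\cH\eta_{N+j}=\eta_{N+j}\odot\eta_{N+j}+\gamma_j,\qquad
\alpha_{\mu^\circ}=\sum_{i\le r}n_i\eta_i .
\]
Viewing $X_1^j$ as an invariant vector field on $B$, we put $X_{N+j}=-\frac12\Phi^{-1}X_1^j$. From now on $I_a$ denotes the twisted structure. Then $\eta_i(I_aX_k)=\delta_{ik}\delta_{a0}$ for all $i,k\le r$.

An invariant volume form on $M$ restricts to $\mu=e^{-2\varphi(\xi)}\mu^\circ$ on $M^\circ$, for a smooth function $\varphi$ on $\RR^d$ with $\int e^{-2\varphi}d\xi<\infty$. Let $D$ be the Euclidean derivative, and let $p_i=\ell_i(D\varphi)$. Then $\alpha_\mu=\sum p_i\eta_i$, and
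\begin{equation}\label{E:metric}
\Ric(\mu)=\sum_{i,k\le r}W_{ik}\,\eta_i\odot\eta_k+\sum_{j\le m}p_{N+j}\gamma_j,\qquad
W_{ik}=p_i\delta_{ik}+D^2\varphi(v_i,v_k).
\end{equation}
A generator of dilations $X=\sum_{i\le N}\tau_iX_i$ acts on functions of $\xi$ as the derivative $\partial_c$ in the direction $c=\sum\tau_iv_i$. It preserves $\mu^\circ$, so
\begin{equation}\label{E:hX}
h_X=\langle c,D\varphi\rangle .
\end{equation}
Every $c\in\RR^d$ arises in this way. It follows that $D\varphi$ and all its derivatives extend smoothly to $M$. In particular they are bounded.

\begin{lemma}\label{L:positive}
Suppose that $g=\Ric(\mu)$ is positive. Then $p_i>0$ on $M$ for $i>N$, while for $i\le N$ the function $p_i/\rho_i$ is smooth and positive on $B\times U$.
\end{lemma}

\begin{proof}
Write $\mu=e^{-2u}\mu_B\wedge\vol_0$. The function $u$ is $\Sp(1)^N$-invariant, so by Whitney's theorem on even functions it is a smooth function of $\rho$. For $i\le N$ we have $p_i=\rho_i\,\partial u/\partial\rho_i$. The restriction of $g$ to a fibre is $\cH du$. At a point with $q_i=0$, its value on a unit vector of the $i$th factor is $4\,\partial u/\partial\rho_i$. So $p_i/\rho_i$ is smooth, and positive where $q_i=0$.

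For every $i\le r$, \eqref{E:metric} gives $p_i+\partial_{v_i}p_i=2g(X_i,X_i)$ on $M$. At a minimum point of $p_i$ the derivative vanishes. Hence $p_i\ge0$, and $p_i$ can vanish only where $X_i=0$. This happens only if $i\le N$ and $q_i=0$.
\end{proof}

\begin{lemma}\label{L:necessary}
If $\cq(M)>0$, then \eqref{E:P} holds.
\end{lemma}

\begin{proof}
The tensor $\Ric(\mu)$ is an affine function of $\log\mu$. Averaging $\log\mu$ over $\cG$, we find an invariant $\mu$ with $\Ric(\mu)>0$. Take a point at which $q_i=0$ exactly for $i\in\sigma$. By Lemma~\ref{L:positive}, at this point $D\varphi=y_\sigma$, and $\ell_j(y_\sigma)=p_j>0$ for $j\notin\sigma$.
\end{proof}

On the open convex set $\{\ell_1,\dots,\ell_r>0\}$ we define
\[
z(y)=\sum_{i\le r}v_i\log\ell_i(y),\qquad
Q(y)=Dz=\sum_{i\le r}\frac{v_i\otimes v_i}{\ell_i(y)},\qquad
\chi(y)=\sum_{i\le r}\big(\ell_i(y)-n_i\log\ell_i(y)\big).
\]
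Since $Q$ is positive definite, $z$ is injective. Put $v=v_1+\dots+v_r$. We have
\begin{equation}\label{E:chi}
d\chi=\langle y,dz\rangle,\qquad \prod_i\ell_i^{n_i}=e^{-\chi+n+\langle v,y\rangle}.
\end{equation}

\begin{lemma}\label{L:reduction}
Suppose that $g=\Ric(\mu)$ and the $p_i$ are positive on $M^\circ$, and let
\[
T(\xi)=\xi+z(D\varphi(\xi)).
\]
Then $DT$ is diagonalizable with positive eigenvalues. If $X$ is as in \eqref{E:hX}, then equation \eqref{E:soliton} on $M^\circ$ is equivalent to
\begin{equation}\label{E:reduced}
\det DT=C\exp\big(\chi(D\varphi)-\varphi+\langle c-v,D\varphi\rangle\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $V$ be the $d\times r$ matrix with columns $v_i$, and let $\mathsf p=\diag(p_i)$. Then
\[
DT=1+QD^2\varphi=1+V\mathsf p^{-1}V^{t}D^2\varphi,\qquad
\mathsf p^{-1}W=1+\mathsf p^{-1}V^{t}D^2\varphi\,V .
\]
These two matrices have the same eigenvalues, with multiplicities, apart from the eigenvalue $1$. Those of the second one are positive, and the first one is diagonalizable because $Q>0$ and $D^2\varphi$ is symmetric. In particular $\det W=\det DT\cdot\prod p_i$. Since $\ff_j$ has real dimension $4(n_{N+j}-1)$, \eqref{E:metric} gives
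\[
\vol_g=C\Big(\det W\cdot\prod p_i^{n_i-1}\Big)^2\mu^\circ=C\Big(\det DT\cdot\prod p_i^{n_i}\Big)^2\mu^\circ .
\]
Now \eqref{E:reduced} follows from \eqref{E:hX} and \eqref{E:chi}.
\end{proof}

\section{HKT-Einstein metrics and solitons}\label{S:Einstein}

\begin{proposition}\label{P:existence}
Assume \eqref{E:P}. Then $z$ is a diffeomorphism onto $\RR^d$. The function $\varphi_0$ defined by
\begin{equation}\label{E:explicit}
\varphi_0(z(y))=\chi(y)
\end{equation}
gives a smooth volume form $\mu_0=e^{-2\varphi_0}\mu^\circ$ on $M$, and $\Ric(\mu_0)$ is an HKT soliton with $c=v$.
\end{proposition}

\begin{proof}
For $\rho\in\RR^r_{\ge0}$ such that $\{i:\rho_i=0\}\in\Sigma$, let
\begin{equation}\label{E:KN}
u(\rho)=\min_{\tau\in\ker V}\ \sum_{i\le r}\big(\rho_ie^{\tau_i}-n_i\tau_i\big).
\end{equation}
To see that the minimum exists, choose a maximal cone $\sigma$ containing $\{i:\rho_i=0\}$. The $\tau_j$ with $j\notin\sigma$ are coordinates on $\ker V$, and on this space $\sum n_i\tau_i=\sum_{j\notin\sigma}\ell_j(y_\sigma)\tau_j$. So the function to be minimized is
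\[
\sum_{j\notin\sigma}\big(\rho_je^{\tau_j}-\ell_j(y_\sigma)\tau_j\big)+\sum_{i\in\sigma}\rho_ie^{\tau_i}.
\]
By \eqref{E:P} it is proper, and its Hessian is positive definite. Hence it has a unique critical point $\tau(\rho)$. By the implicit function theorem, $\tau$ and $u$ are smooth, also where some $\rho_i$ vanish.

For $\tau\in\ker V$ we have $u(e^\tau\rho)=u(\rho)+\sum n_i\tau_i$. Therefore, setting $\rho=(|q_1|^2,\dots,|q_N|^2,1,\dots,1)$, we get a smooth invariant volume form $\mu_0=e^{-2u}\mu_B\wedge\vol_0$ on $M$. The same relation shows that, when all $\rho_i=e^{x_i}$ are positive,
\[
u=\sum_{i\le r}n_ix_i+\varphi_0(\xi),\qquad \xi=\sum_{i\le r}x_iv_i,
\]
for a smooth function $\varphi_0$ on $\RR^d$. Thus $\mu_0=e^{-2\varphi_0}\mu^\circ$.

Differentiating \eqref{E:KN} with respect to $x_i$ gives $\ell_i(D\varphi_0)=e^{x_i+\tau_i(\rho)}$. It follows that
\[
z(D\varphi_0(\xi))=\xi,\qquad \varphi_0=\chi(D\varphi_0).
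\]
So $z$ is onto and \eqref{E:explicit} holds. Moreover $D^2\varphi_0=Q^{-1}>0$, so $\Ric(\mu_0)$ is positive on $M^\circ$ by \eqref{E:metric}. We have $T(\xi)=2\xi$, and \eqref{E:reduced} holds with $c=v$ and $C=2^d$. By continuity, $\Ric(\mu_0)$ is semi-positive and satisfies \eqref{E:soliton} on all of $M$. The right-hand side of \eqref{E:soliton} never vanishes, so $\Ric(\mu_0)$ is positive everywhere.
\end{proof}

The next proof has two steps. The first one is in the spirit of the holomorphic invariant of Tian and Zhu~\cite{TZ}, and the second one of Obata's argument in conformal geometry~\cite{Oba}.

\begin{proposition}\label{P:uniqueness}
Let $\mu=e^{-2\varphi}\mu^\circ$ define an invariant HKT soliton, with $X$ as in \eqref{E:hX}. Then $c=v$, and $\varphi(\xi)-\varphi_0(\xi+\zeta)$ is constant for some $\zeta\in\RR^d$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:necessary}, the function $\varphi_0$ is defined. Write $y=D\varphi$ and $p_i^0=\ell_i(D\varphi_0)$, and put
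\[
\zeta=T-2\xi=\sum_iv_i\log(p_i/p_i^0),\qquad \psi=\varphi+\chi(y).
\]
By Lemma~\ref{L:positive}, the functions $\log(p_i/p_i^0)$ are smooth on $M$, and so is $\varphi-\varphi_0$. Hence $\zeta$, $D\zeta$ and $\psi-2\varphi$ are bounded. Then $DT=2+D\zeta$ is bounded, and by \eqref{E:reduced} so is its inverse. By \eqref{E:chi} and \eqref{E:reduced},
\[
d\psi=\langle y,dT\rangle,\qquad e^{-\psi}\det DT=Ce^{\langle c-v,y\rangle}e^{-2\varphi}.
\]

Let $Y$ be a vector field on $\RR^d$ with $Y$ and $DY$ bounded. Consider the two fields $e^{-2\varphi}Y$ and $e^{-\psi}(\det DT)(DT)^{-1}Y$. They are integrable together with their divergences, so these divergences have integral zero. Since the cofactor matrix of $DT$ is divergence-free, we obtain
\begin{align}
\int_{\RR^d}\big(\tr DY-2\langle y,Y\rangle\big)\,e^{-2\varphi}d\xi&=0,\label{E:id1}\\
\int_{\RR^d}\big(\tr((DT)^{-1}DY)-\langle y,Y\rangle\big)\,e^{\langle c-v,y\rangle}e^{-2\varphi}d\xi&=0.\label{E:id2}
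\end{align}

First take the constant field $Y=c-v$, and let $f=\langle y,Y\rangle$. The two identities give $\int f(e^f-1)e^{-2\varphi}d\xi=0$, so $f=0$. Thus $\varphi$ is constant in the direction $Y$. Since $e^{-2\varphi}$ is integrable, $Y=0$.

Now take $Y=\zeta$, and subtract twice \eqref{E:id2} from \eqref{E:id1}. In terms of the eigenvalues $\lambda_1,\dots,\lambda_d>0$ of $DT$, the result is
\[
\int_{\RR^d}\sum_{a=1}^d\frac{(\lambda_a-2)^2}{\lambda_a}\,e^{-2\varphi}d\xi=0 .
\]
As $DT$ is diagonalizable, $DT=2$, and $\zeta$ is constant. So $z(D\varphi(\xi))=\xi+\zeta=z(D\varphi_0(\xi+\zeta))$, and the claim follows from the injectivity of $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The dilations act on $\xi$ by arbitrary translations. Hence part (1) follows from Lemma~\ref{L:necessary} and Propositions~\ref{P:existence} and~\ref{P:uniqueness}. Taking $X=0$ in the same results, we see that (a) and (c) are equivalent, and we get the last assertion.

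Assume (c), and let $g=\Ric(\mu_0)$ and $Y=X_1+\dots+X_r$. Since $v=0$, we have $\sum_kW_{ik}=p_i$. By \eqref{E:metric} this means $\alpha_{\mu_0}=2g(Y,\cdot)$. Then $|\theta|^2=2\sum p_i=2n$, so $g$ is Gauduchon and (b) holds.

Assume (b). Then \eqref{E:P} holds, and some volume form satisfies \eqref{E:Gauduchon}. The left-hand side of that inequality is linear in $\alpha_\mu$, and the right-hand side is convex. So, averaging $\log\mu$ over $\cG$, we obtain an invariant $\mu$ satisfying \eqref{E:Gauduchon}. Evaluate it on $Y=X_1+\dots+X_r$. With $s=\sum p_i=n+\langle v,D\varphi\rangle$, we get
\[
s+\partial_vs\ge s^2/n\qquad\text{on } M.
\]
At a maximum point of $s$ the derivative vanishes, so $s\le n$ on $M$. Thus $\langle v,D\varphi\rangle\le0$. By \eqref{E:hX} this function has $\mu$-integral zero, hence it vanishes. Since $e^{-2\varphi}$ is integrable, $v=0$.
\end{proof}

\begin{example}
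Let $d=1$, $v_1=1$ and $v_2=-t$ with $t>0$, so that $F\cong S^1\times S^7$ is a Hopf manifold. It always has a soliton, and it has a Gauduchon HKT-Einstein metric only for $t=1$. Now take $B=\SU(3)$, which has one layer, of quaternionic dimension $2$. Condition \eqref{E:P} reads $-2t<v_3<2$, and $v=0$ means $v_3=t-1$. So $F$ is the fibre of a toric bundle over $\SU(3)$ with a Gauduchon HKT-Einstein metric exactly when $\frac13<t<3$.
\end{example}

\begin{proof}[Proof of Corollary~\ref{C:polytope}]
Write $P=\{\ell_1,\dots,\ell_N\ge0\}$ with affine functions $\ell_i$. Put the origin at the maximum point of $\sum\log\ell_i$, and rescale so that $\ell_i=1+\langle v_i,\cdot\rangle$. Then $\sum v_i=0$, and the normal fan of $P$ satisfies \eqref{E:P}. So $F$ has an invariant Gauduchon HKT-Einstein metric. The quaternionic moment-angle manifold (see e.g.~\cite{Ver}) is
\[
Z_P=\{q\in\HH^N : (|q_i|^2)_i=(\ell_i(y))_i\text{ for some }y\in P\}.
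\]
It consists of the points of $U$ for which $\tau=0$ is the critical point in \eqref{E:KN}. Hence $U\cong\fa\times Z_P$ and $F\cong(\fa/\Gamma)\times Z_P$, equivariantly. Note that $Z_P$ is simply connected, since $U$ is the complement of finitely many subspaces of real codimension at least $8$.

We now remove the fundamental group by a twist. By~\cite{BGMR} there is a compact simply connected $3$-Sasakian $7$-manifold $S$ with $b_2(S)=N-d+1$. The quotient $S^1\times S$ of its hyperk\"ahler cone has an $S^1$-invariant HKT-Einstein metric~\cite[Proposition 2.1]{GV}, and the harmonic $2$-forms of $S$ pull back to forms of instanton type~\cite{GS,BGM}. The product
\[
F\times S^1\times S=\mathrm T\times S\times Z_P,\qquad \mathrm T=(\fa/\Gamma)\times S^1,
\]
is HKT-Einstein, and the torus $\mathrm T$ acts on it by triholomorphic isometries. Let $\hat S\to S$ be a principal $\mathrm T$-bundle whose Chern classes form a basis of $H^2(S;\ZZ)$, so that $\hat S$ is simply connected. Choose a connection with harmonic curvature, and apply Lemma~\ref{L:twist} to its local connection forms. The maps $\Phi$ are the identifications of tangent spaces given by the horizontal lift, so the local structures glue. By the lemma, $\hat S\times Z_P$ is HKT-Einstein. It is simply connected, and it retracts onto $Z_P$.

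Finally, $Z_P$ is the polyhedral product $(D^4,S^3)^{\mathcal K}$, where $\mathcal K$ is the nerve of the facets of $P$. The stable splitting of~\cite{BBCG} gives
\[
\widetilde H_j(Z_P;\ZZ)\cong\bigoplus_{\varnothing\neq\mathcal J\subset\{1,\dots,N\}}\widetilde H_{j-3|\mathcal J|-1}(\mathcal K_{\mathcal J};\ZZ),
\]
where $\mathcal K_{\mathcal J}$ is the full subcomplex on $\mathcal J$. Any finite simplicial complex lies in the boundary of a simplex. Its barycentric subdivision is a full subcomplex of the barycentric subdivision of that boundary, which is the nerve of a permutohedron. It remains to take this permutohedron as $P$.
\end{proof}

\section{The Euler vector field}\label{S:Euler}

Let $M$ be a compact hypercomplex manifold, let $\nabla E=\frac12\id$, and put $E_a=I_aE$. For any vector field $X$ we have $\cL_XI_b=[I_b,\nabla X]$. Hence $E$ is triholomorphic, while $E_1,E_2,E_3$ rotate $I,J,K$, and therefore preserve $\nabla$ and $\cH$. So a metric $\Ric(\mu)$ is preserved by $E_1,E_2,E_3$ if and only if $\mu$ is. Since $\tr I_a=0$ for $a\neq 0$, this amounts to
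\begin{equation}\label{E:rot}
\alpha_\mu(E_1)=\alpha_\mu(E_2)=\alpha_\mu(E_3)=0 .
\end{equation}
The $E_a$ have the same brackets as the fields $\frac12q,\frac12iq,\frac12jq,\frac12kq$ on $\HH^*$. Thus they generate an action of $\HH^*=\RR_{>0}\times\SU(2)$ on $M$, whose orbit maps are triholomorphic; cf.~\cite{PPS}.

\begin{lemma}\label{L:dual}
If $\mu$ satisfies \eqref{E:rot}, then $2\Ric(\mu)(E,\cdot)=\alpha_\mu+dh_E$.
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_\mu$. We have $h_E=\alpha(E)-n$, so \eqref{E:Lie} gives $\iota_Ed\alpha=0$. Since $d\alpha$ is of instanton type, $\iota_{E_a}d\alpha=0$ for every $a$. Therefore
\[
2\cH\alpha(E,Y)=\sum_a(\nabla_{I_aY}\alpha)(E_a)=\sum_a\Big((I_aY)\big(\alpha(E_a)\big)-\tfrac12\alpha(I_a^2Y)\Big)=dh_E(Y)+\alpha(Y).\qedhere
\]
\end{proof}

\begin{lemma}\label{L:radial}
A volume form satisfying \eqref{E:Gauduchon} satisfies \eqref{E:rot}.
\end{lemma}

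\begin{proof}
Write $\alpha=\alpha_\mu$. Let $R=(\cH\alpha-\frac1n\alpha\odot\alpha)(E,E)\ge0$, and let $\bar R$ be its average over $\SU(2)$. Fix $x\in M$, with orbit map $o\colon\HH^*\to M$. As in the previous proof, $\iota_{E_a}d\alpha=0$, so $o^*\alpha=du$ for a function $u$ with $u(1)=0$. The function $w=e^{-u/n}$ satisfies
\begin{equation}\label{E:super}
|q|^2\Delta_0w=-\tfrac8n\,(R\circ o)\,w\le0 .
\end{equation}
Let $\bar w(t)$ be the mean of $w$ on the sphere $|q|^2=e^t$, and let $A(t)=e^t\bar w(t)$. Since $\alpha$ is bounded, $w/\bar w$ lies between two positive constants which do not depend on $x$ or $t$. By \eqref{E:super}, $\bar w$ is a positive concave function of $e^{-t}\in(0,\infty)$, and so $A$ is non-decreasing. Let $\phi_t$ be the flow of $E$. Averaging \eqref{E:super} over spheres, and using $A(t)\ge A(0)\ge C^{-1}$, we get
\begin{equation}\label{E:A}
\bar R(\phi_t(x))\le C\big(A'(t)-A''(t)\big)\qquad\text{for } t\ge0 .
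\end{equation}

The Jacobian $j_t=\phi_t^*\mu/\mu$ is given by
\[
j_t(x)=\exp\Big(-2\int_0^th_E(\phi_s(x))\,ds\Big)=\big(e^tw(e^{t/2})\big)^{2n},
\]
so it is uniformly comparable with $A(t)^{2n}$. Since $\int j_t\,\mu$ is constant, monotone convergence shows that $A(\infty)^{2n}$ is an integrable function of $x$. In particular the $j_t$, $t\ge0$, have an integrable majorant.

For almost every $x$ we have $A(\infty)<\infty$. Then \eqref{E:A} and $A'\ge0$ give $\int_0^\infty\bar R(\phi_t(x))\,dt<\infty$. The integrand is Lipschitz in $t$, so it tends to zero. By dominated convergence,
\[
\int_M\bar R\,\mu=\int_M(\bar R\circ\phi_t)\,j_t\,\mu\longrightarrow0 .
\]
Hence $R=0$, and $w$ is harmonic for every $x$. By B\^ocher's theorem, a positive harmonic function on $\RR^4\setminus\{0\}$ is radial. This is \eqref{E:rot}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Euler}]
(1) Let $g=\Ric(\mu)$ be the soliton, and put $Y=X-E$ and $f=h_Y=h_X-h_E$. By \eqref{E:soliton} we have $\theta=-\alpha_\mu+dh_X$. So \eqref{E:trace} and Lemma~\ref{L:dual} give
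\[
\tfrac12\tr_g\cH df-2Ef=-d^*df-g(dh_X+dh_E,df).
\]
The right-hand side is the divergence of the gradient of $f$ with respect to the volume form $e^{-h_X-h_E}\vol_g=Ce^f\mu$. On the other hand, apply $\cL_Y$ to \eqref{E:soliton}. Since $[X,Y]=0$, we have $Yh_X=Xf$, and we obtain $\frac12\tr_g\cH df=2Xf-2f$. It follows that
\[
\int_M(Yf-f)\,e^f\mu=0 .
\]
But $\int Y(e^f)\mu=2\int fe^f\mu$, by the definition of $h_Y$. So $\int fe^f\mu=0$. Together with $\int f\mu=0$, this gives $\int f(e^f-1)\mu=0$. Hence $f=0$, and $\cL_Yg=0$ by \eqref{E:Lie}.

(2) A Gauduchon HKT-Einstein metric is $\SU(2)$-invariant by Lemma~\ref{L:radial}. Conversely, for an $\SU(2)$-invariant HKT-Einstein metric, the proof of (1) with $X=0$ shows that $h_E=0$ and that $E$ is Killing. By Lemma~\ref{L:dual}, $\theta=-2g(E,\cdot)$, and so $d^*\theta=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Hopf}]
Suppose that $A$ is diagonal, with entries of modulus $e^{-t_i/2}<1$. Choose vectors $v_1,\dots,v_n$ spanning $\RR^{n-1}$, with $\sum t_iv_i=0$. They generate the rays of a complete fan with $U=\HH^n\setminus\{0\}$. Condition \eqref{E:P} holds, because $\sum t_i\ell_i=\sum t_i>0$. The soliton of Proposition~\ref{P:existence}, lifted to $U$, is invariant under $\Sp(1)^n\times\fa$. This group contains $A$, so the soliton descends. If all the $t_i$ are equal, then $v=0$, and the metric is Gauduchon and HKT-Einstein. This covers every $A$ conjugate to an element of $\RR_{>0}\cdot\Sp(n)$.

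Conversely, let $A$ be any contraction, and let $g$ be a Gauduchon HKT-Einstein metric. By Theorem~\ref{T:Euler} the field $E=\frac12q$ is Killing. So the lift of $g$ is uniformly equivalent to $|q|^{-2}$ times the Euclidean metric. The powers $A^k$, $k\in\ZZ$, are isometries of this lift, so the ratios of their singular values are bounded. Hence a positive multiple of $A$ generates a bounded group, which is conjugate into $\Sp(n)$.
\end{proof}

\section{The quaternionic Monge--Amp\`ere equation}\label{S:Calabi}

In this section $B$ is a point. We prove Theorem~\ref{T:Calabi} by the continuity method, replacing $f$ with $tf$ for $t\in[0,1]$. Solutions are unique by the maximum principle, hence $\Sp(1)^N$-invariant. We normalize them by $\sup\varphi=0$. The constant $c_0$ is bounded by the maximum principle, and $\|\varphi\|_{C^0}$ is bounded by~\cite{AS,Sro}. It is known that the only further estimate needed is an upper bound for $\tr_{g_0}g$; see~\cite[Section 3]{GV} and the references there, and~\cite{Ale} for the locally flat case. Below, $C$ depends only on $g_0$ and $f$.

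Let $\cS$ be the space of smooth $\Sp(1)^N$-invariant functions on $U$ whose differential is $\Gamma$-invariant. Since $U$ is simply connected, $\alpha_0=du_0$ with $u_0\in\cS$. Put $u=u_0+\varphi$ and $\partial_i=\partial/\partial x_i$. For $w\in\cS$, \eqref{E:logq} gives
\[
\cH dw=\sum W(w)_{ij}\,dx_i\odot dx_j,\qquad
W(w)_{ij}=\partial_i\partial_jw+\delta_{ij}\partial_iw=s_is_j\frac{\partial^2w}{\partial s_i\partial s_j},\qquad s_i=\frac1{\rho_i}.
\]
We write $W=W(u)$, $p_i=\partial_iu$ and $k_i=\log(p_i/\rho_i)$. We define $p_i^0$ and $k_i^0$ from $u_0$ in the same way. The proof of Lemma~\ref{L:positive} shows that $k_i,k_i^0\in\cS$. Hence $\sum p_i^0\,dx_i\odot dx_i$ is a smooth metric on $F$, and each fixed $w\in\cS$ satisfies
\begin{equation}\label{E:S}
|\partial_iw|\le Cp_i^0,\qquad \pm W(w)\le C\diag(p^0_j).
\end{equation}
The equation becomes a real Monge--Amp\`ere equation:
\begin{equation}\label{E:MA}
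\log\det W=\sum x_j+\tilde f,\qquad\text{that is,}\qquad \log\det(u_{s_js_l})=-3\sum\log s_j+\tilde f .
\end{equation}
Here $\tilde f\in\cS$ is the sum of a fixed function and of $tf+c_0$. As $u$ is convex and decreasing in $s_i$, comparing its values at $s_i$ and $s_i/2$ gives $p_i\le C$.

With $(W^{jl})=W^{-1}$, put
\[
\Delta w=\sum W^{jl}W(w)_{jl},\qquad |dw|^2=\sum W^{jl}\partial_jw\,\partial_lw,\qquad \cT=\sum p_j^0W^{jj}.
\]
Then $\Delta\varphi\le N-\cT/C$, and $|\Delta w|\le C\cT$ for fixed $w\in\cS$. The function $\beta=\sum\log p_j^0$ is bounded above, and tends to $-\infty$ at the boundary of the set $F^\circ$ where all $q_j\ne0$. It satisfies
\[
\Delta\beta\ge\sum W^{jj}-C\cT,\qquad \partial_j\beta=1+O(p_j^0).
\]
To bound a smooth function $\Theta$ on $F$ from above, it is enough to bound it at a maximum point of $\Theta+\delta\beta$ in $F^\circ$, uniformly for small $\delta>0$. We shall call this point \emph{the maximum point}.

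Fix $i$, and write $b=dk_i=\sum b_j\,dx_j$. We claim that
\begin{equation}\label{E:k}
W_{ij}=p_i(b_j+2\delta_{ij}),\qquad \Delta k_i=\frac{\partial_i\tilde f-b_i/2}{p_i}-\frac{|b|^2}2 .
\end{equation}
The first identity is immediate, and it gives $|b+2dx_i|^2=(b_i+2)/p_i$. Differentiating \eqref{E:MA}, we find $\Delta p_i=1+\partial_i\tilde f$. Hence
\[
\Delta k_i=\frac{1+\partial_i\tilde f}{p_i}-|b+dx_i|^2-|dx_i|^2,
\]
and the second identity follows from the parallelogram law.

\begin{lemma}\label{L:lower}
$p_i\ge p_i^0/C$.
\end{lemma}

\begin{proof}
Take $\Theta=k_i^0-k_i-A\varphi$, with $A$ a large constant. At the maximum point $b=dk_i^0-A\,d\varphi+\delta\,d\beta$, so $b_i\ge(A-C)p_i^0-Ap_i$. By \eqref{E:S} and \eqref{E:k},
\[
0\ge\Delta(\Theta+\delta\beta)\ge\Big(\frac A2-C\Big)\frac{p_i^0}{p_i}-\frac A2-AN+\Big(\frac AC-C\Big)\cT .
\]
For large $A$ this bounds $p_i^0/p_i$, and hence $\Theta$.
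\end{proof}

\begin{lemma}\label{L:Pogorelov}
$W_{ii}\le Cp_i\,(p_i/p_i^0)^{1/2}$.
\end{lemma}

\begin{proof}
Let $t_i=-u_{s_i}=\rho_ip_i$ and $\varkappa=W_{ii}/p_i=2+\partial_ik_i$. The latter is a smooth positive function on $F$. Differentiating \eqref{E:MA} with respect to $s_i$, we get
\begin{equation}\label{E:t}
\Delta t_i=\rho_i(3+\partial_i\tilde f),\qquad |dt_i|^2=\rho_i^2W_{ii},\qquad
\Delta\log t_i=\frac{3+\partial_i\tilde f-\varkappa}{p_i}.
\end{equation}
We differentiate once more. As in Pogorelov's computation, the third order terms have a favourable sign, and
\[
\Delta\log u_{s_is_i}\ge\frac{3+W(\tilde f)_{ii}}{W_{ii}}\ge-\frac{Cp_i^0}{W_{ii}}\ge-C\cT .
\]
Take
\[
\Theta=\log\varkappa-\tfrac12(k_i-k_i^0)-A\varphi=\log u_{s_is_i}-\tfrac32\log t_i+\tfrac12k_i^0-A\varphi .
\]
For large $A$, at the maximum point we obtain $0\ge\frac32(\varkappa-C)/p_i-AN$. Since $p_i\le C$, this bounds $\varkappa$ at that point. By Lemma~\ref{L:lower}, $\Theta$ is bounded above.
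\end{proof}

\begin{lemma}\label{L:upper}
$p_i\le Cp_i^0$.
\end{lemma}

\begin{proof}
Let $U_+\subset\RR^N_{\ge0}$ be the image of $U$ under $\rho$. Write $k_i^0=\kappa(\rho)$, with $\kappa$ smooth on $U_+$, and put $H=\kappa(t_1,\dots,t_N)$. The group $\Gamma$ acts in the same way on $t$ and on $\rho$, so $k_i-H$ is a smooth function on $F$.

We work on a fixed compact subset of $U$ which maps onto $F$. There $\rho_j$ and $p_j^0$ are comparable, and $\rho_j^2/C\le t_j\le C\rho_j$ by Lemma~\ref{L:lower}. So $t$ stays in a fixed compact subset of $U_+$. By Lemma~\ref{L:Pogorelov} we have $\rho_jW_{jj}\le C$. Hence \eqref{E:t} gives
\[
|H-k_i^0|+|dH|^2+|\Delta H|\le C,\qquad |\partial_jH|\le CW_{jj}^{1/2}.
\]

Take $\Theta=k_i-H-\gamma(\varphi)$, where $\gamma(\varphi)=\frac12\log(1+\|\varphi\|_{C^0}+\varphi)$, so that $\gamma''=-2\gamma'^2$. At the maximum point
\begin{equation}\label{E:b}
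b=dH+\gamma'd\varphi-\delta\,d\beta .
\end{equation}
Thus $\frac12|b|^2\le C+\frac32\gamma'^2|d\varphi|^2+C\delta^2\sum W^{jj}$. The last two terms are absorbed by $-\gamma''|d\varphi|^2$ and by $\delta\Delta\beta$, when $\delta$ is small. By \eqref{E:k} we obtain
\begin{equation}\label{E:last}
0\ge\frac{\partial_i\tilde f-b_i/2}{p_i}+\frac{\cT}{C}-C .
\end{equation}
By \eqref{E:b} we have $\rho_j|b_j|\le C$ for every $j$. Therefore
\[
|\partial_it_j|=\rho_j|W_{ij}|=p_i\rho_j|b_j+2\delta_{ij}|\le Cp_i,
\]
and so $|\partial_iH|\le Cp_i$. Using \eqref{E:b} again, together with \eqref{E:S} and Lemma~\ref{L:lower}, we get $b_i\le Cp_i$ and $|\partial_i\tilde f|\le Cp_i$. Now \eqref{E:last} gives $\cT\le C$. Since $\det W\le C\prod p_j^0$, it follows that $W\le C\diag(p_j^0)$ at the maximum point.

In particular, \eqref{E:b} gives $b_i\ge-C(p_i^0)^{1/2}-C\delta$ there. If $p_i^0$ and $\delta$ are smaller than a suitable constant, then $b_i\ge-1$, and $p_i\le p_i(2+b_i)=W_{ii}\le Cp_i^0$. If $p_i^0$ is larger than that constant, the same bound follows from $p_i\le C$. In both cases $\Theta$ is bounded above.
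\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Calabi}]
By Lemmas~\ref{L:Pogorelov} and~\ref{L:upper}, we have $W_{ii}\le Cp_i^0$ for every $i$. This is the required bound $\tr_{g_0}g\le C$ on $F^\circ$, and by continuity on $F$.
\end{proof}

\end{document}
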